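\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Db}{\bar{D}}

\begin{document}
\title[Asymptotic Stability of Symplectic Curvature Flow]
{Asymptotic Stability of K\"ahler--Einstein Metrics under Symplectic Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closed K\"ahler--Einstein manifold is asymptotically stable
under normalized symplectic curvature flow. Any almost K\"ahler structure that
is $C^{0}$-close to it, and cohomologous to it in the Fano case, evolves for
all time and converges smoothly, modulo diffeomorphisms, to a
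K\"ahler--Einstein structure. We make no assumption about holomorphic vector
fields or about deformations of the complex structure. We also prove the
corresponding equivariant result for all compact shrinking K\"ahler--Ricci solitons.
\end{abstract}

\maketitle

Every symplectic manifold admits compatible metrics, and one would like to
find the best among them. When a compatible complex structure is given,
K\"ahler--Ricci flow is an effective way to look for canonical metrics. But
K\"ahler structures are very special among almost K\"ahler structures, and
Ricci flow is not designed to preserve the larger class. One therefore needs a
different flow, and a basic test of that flow is whether it can recover a
K\"ahler--Einstein metric after the integrability of the complex structure has
been destroyed.

In 2010, Jeffrey Streets and Gang Tian introduced symplectic curvature flow
(\textsc{scf}), a weakly parabolic flow of almost K\"ahler structures that
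extends K\"ahler--Ricci flow \cite{ST}. They proved short-time existence and
showed that curvature blows up at any finite-time singularity. Explicit
solutions have been studied by Julian Pook \cite{Pook} and by Jorge Lauret and
Cynthia Will \cite{LW}, and static solutions by Casey Kelleher \cite{Kel} and
Gavin Ball \cite{Ball}. K\"ahler--Einstein structures are fixed points of the
normalized flow, and on closed $4$-manifolds there are no others
\cite[Corollary~9.5]{ST}.

Daniel Smith asked which fixed points are dynamically stable, for a family of
almost Hermitian flows that includes \textsc{scf} \cite{Smith}. He proved that
$C^{\infty}$-small perturbations of a Calabi--Yau structure converge
exponentially fast. Streets and Tian later used this result to show that small
symplectic deformations of a K\"ahler form on a Calabi--Yau manifold are
K\"ahler \cite{ST2}. The proof depends on the fact that Calabi--Yau
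deformations are unobstructed. Smith also states a theorem for $c_{1}<0$,
arguing that the linearized flow is strictly stable, so that all nearby
solutions return to the original structure \cite[Remark~1.4]{Smith}. That
argument cannot apply when the complex structure has nontrivial deformations,
since the nearby K\"ahler--Einstein structures are then fixed points as well.
In fact, their moduli spaces can be arbitrarily singular \cite{Vakil}. For
$c_{1}>0$, we know of no stability result that allows nonintegrable
perturbations. There is even reason to doubt one. Under \textsc{scf} the
metric moves by Ricci flow up to quadratic terms, and under Ricci flow a Fano
K\"ahler--Einstein metric is unstable whenever $h^{1,1}>1$ \cite{CHI}. Klaus
Kr\"oncke has shown that the Fubini--Study metric on $\mathbb{CP}^{m}$,
$m\geq2$, is unstable too \cite{Kr}.

\bigskip

In this paper, we settle the stability question for \textsc{scf} at all closed
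K\"ahler--Einstein manifolds: every one of them is stable. (See
Theorem~\ref{main} below.) The perturbation has to be small only in $C^{0}$.
It follows that on a K\"ahler--Einstein manifold, every K\"ahler metric (in the
same class, if $c_{1}>0$) has a $C^{0}$ neighborhood of almost K\"ahler
structures from which the flow converges. (See Theorem~\ref{basin} below.)

The closest precedent for our method is the work of Song Sun and Yuanqi Wang on
integrable perturbations of Fano K\"ahler--Einstein metrics \cite{SW}.
Following Leon Simon \cite{LSimon}, they use a \L ojasiewicz inequality for
Perelman's entropy, together with the observation that a K\"ahler--Einstein
metric maximizes entropy among cohomologous K\"ahler metrics. Two new
difficulties arise for \textsc{scf}. Perelman's monotonicity formula acquires
an error term with no sign, and the entropy sees only the metric, while the
almost complex structure moves as well. We overcome the first by showing that
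the entropy deficit controls the failure of integrability, which makes the
error negligible. We overcome the second by a Hodge--Riemann identity, which
bounds the speed of the symplectic form by that of the metric.

\bigskip

Here is the plan of the paper. In \S1, we define the flow and quote the facts
about entropy that we need. The two integral inequalities just mentioned are
proved in \S2. In \S3, we fix a gauge in which the flow has scalar principal
part, and in \S4 we use it to smooth $C^{0}$-small perturbations. Stability is
proved in \S5. The appendix extends the argument to K\"ahler--Ricci solitons.

\section{Symplectic curvature flow and entropy}

Throughout, $\mathcal{M}$ is a closed connected manifold of dimension
$2m\geq4$, and all initial data are smooth. An almost K\"ahler structure
$\sigma$ consists of a metric $g$ and an orthogonal almost complex structure
$J$ such that $\omega=g(J\cdot,\cdot)$ is closed. Any two of $g,J,\omega$
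determine the third. When we measure distances, we regard $\sigma$ as the pair
$(g,J)$. We write $D$ for the Levi-Civita connection, $\Delta=\tr D^{2}$ for
the Laplacian, $\nabla f$ for the gradient of a function, and $\|\cdot\|$ for
the $L^{2}(g)$ norm. Sums $\sum_{i}$ are taken over an orthonormal frame. The
structure is K\"ahler if and only if $DJ=0$.

The Hermitian connection $D-\frac{1}{2}J(DJ)$ induces a connection on
$\Lambda_{\mathbb{C}}^{m}T\mathcal{M}$, whose curvature we denote by
$-\sqrt{-1}\rho$. The closed $2$-form $\rho$ represents $2\pi c_{1}(J)$ and
is the Ricci form in the K\"ahler case. Define $s$ by
$s\,\omega^{m}=2m\,\rho\wedge\omega^{m-1}$. The scalar curvature of $g$ is
then
\begin{equation}
\label{blair}R=s-\tfrac{1}{4}|DJ|^{2},\qquad|DJ|^{2}=\sum_{i,j}|(D_{i}J)e_{j}|^{2}.
\end{equation}
(See \cite{Blair} or the survey \cite{AD}.)

Fix $\lambda\in\mathbb{R}$. The normalized symplectic curvature flow
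(\textsc{nscf}) is the system
\begin{subequations}
\label{nscf}
\begin{align}
\partial_{t}\omega & =-2\rho+2\lambda\omega,\label{flow-omega}\\
\partial_{t}g & =-2\Rc+2\lambda g+Q,\label{flow-g}\\
\partial_{t}J & =\Delta J-\sum\nolimits_{i}J(D_{i}J)^{2}+[\Rc,J],\label{flow-J}
\end{align}
\end{subequations}
where
\[
Q(v,w)=\tfrac{1}{2}\langle D_{v}J,D_{w}J\rangle-\sum\nolimits_{i}\langle
(D_{i}J)v,(D_{i}J)w\rangle.
\]
For almost K\"ahler structures, any two of these equations imply the third.
When $\lambda=0$, this system is \textsc{scf}; see \cite{ST} and
\cite[(1.1)]{ST2}. In general, if $(\omega^{\prime}(\tau),J^{\prime}(\tau))$
solves \textsc{scf} and $d\tau/dt=e^{-2\lambda t}$, then $(e^{2\lambda t}
\omega^{\prime}(\tau),J^{\prime}(\tau))$ solves \textsc{nscf}, and conversely.
So the following result holds for every $\lambda$.

\begin{theorem}[{\cite[Theorem~1.6]{ST}}]
\label{ste}Every almost K\"ahler structure on $\mathcal{M}$ is the initial
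value of a unique almost K\"ahler solution of \eqref{nscf} on a short time
interval. If the initial structure is K\"ahler, then $J$ is constant and $g$
solves the normalized K\"ahler--Ricci flow.
\end{theorem}

Fix a Euclidean norm on $H^{2}(\mathcal{M};\mathbb{R})$, and set
$b=\lambda[\omega]-2\pi c_{1}(J)$. By \eqref{flow-omega},
\begin{equation}
\label{class}\frac{d}{dt}[\omega]=2b\qquad\text{and}\qquad b(t)=e^{2\lambda t}b(0).
\end{equation}

\bigskip

Now define
\[
\W(g,f)=\int_{\mathcal{M}}\left(R+|\nabla f|^{2}+2\lambda f\right)e^{-f}\,dV,
\]
and let $\mu(g)$ be the infimum of $\W(g,f)$ over all $f$ with $\int
e^{-f}\,dV=1$. Up to normalization, $\mu$ is one of Perelman's functionals if
$\lambda\geq0$ \cite{Per} and the expander entropy if $\lambda<0$ \cite{FIN}.
It is invariant under diffeomorphisms. A minimizer $f$ satisfies
\begin{equation}
\label{EL}2\Delta f-|\nabla f|^{2}+R+2\lambda f=\mu(g).
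\end{equation}
The next theorem is due to Sun and Wang for $\lambda>0$ \cite[Lemmas~2.2, 3.1,
and~3.4]{SW}, to Haslhofer and M\"uller for $\lambda=0$ \cite[Theorem~1.3]{HM},
and to Kr\"oncke for $\lambda<0$ \cite[\S3 and \S6]{Kr}.

\begin{theorem}
\label{LS}Suppose that $\Rc(g_{\ast})+D^{2}f_{\ast}=\lambda g_{\ast}$, where
$\int e^{-f_{\ast}}dV=1$ and $f_{\ast}$ is constant if $\lambda\leq0$. Then
there exist $k_{0}\in\mathbb{N}$, an open $C^{k_{0}}$ neighborhood
$\mathcal{U}$ of $g_{\ast}$, and constants $\theta\in(0,\frac{1}{2}]$ and $C$
with the following properties. Each $g\in\mathcal{U}$ has a unique minimizer
$f_{g}$, the map $g\mapsto f_{g}\in C^{2}$ is smooth, and $f_{g_{\ast}}
=f_{\ast}$. Writing $S=\Rc+D^{2}f_{g}-\lambda g$, one has
\[
d\mu_{g}(h)=-\int_{\mathcal{M}}\langle S,h\rangle e^{-f_{g}}\,dV
\qquad\text{and}\qquad|\mu(g)-\mu(g_{\ast})|^{1-\theta}\leq C\|S\|.
\]
\end{theorem}

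By elliptic regularity for \eqref{EL}, the minimizers of a smooth family of
metrics in $\mathcal{U}$ are smooth in space and time.

\section{Two integral inequalities}

Let $\sigma_{\ast}$ be a K\"ahler--Einstein structure with $\Rc(g_{\ast
})=\lambda g_{\ast}$. Our first inequality says that a loss of integrability
costs entropy.

\begin{lemma}
\label{deficit}There exist $K,c>0$ such that every almost K\"ahler structure
sufficiently $C^{0}$-close to $\sigma_{\ast}$ satisfies
\begin{equation}
\label{E}E:=\mu(g_{\ast})-\mu(g)+K|b|^{2}\geq c\|DJ\|^{2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\alpha=[\omega]$ and $\alpha_{\ast}=[\omega_{\ast}]$. Since $J$ is close
to $J_{\ast}$, one has $2\pi c_{1}(J)=\lambda\alpha_{\ast}$, and so
$b=\lambda(\alpha-\alpha_{\ast})$. The volume of $g$ is $V=\alpha^{m}/m!$.
Testing with a constant function and using \eqref{blair} gives
\begin{equation}
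\label{test}\mu(g)\leq\W(g,\log V)=\Phi(\alpha)-\frac{1}{4V}\|DJ\|^{2},
\end{equation}
where
\[
\Phi(\alpha)=2m\lambda\frac{\alpha_{\ast}\cdot\alpha^{m-1}}{\alpha^{m}}
+2\lambda\log\frac{\alpha^{m}}{m!}.
\]
The minimizer for $g_{\ast}$ is constant, so $\Phi(\alpha_{\ast})=\mu(g_{\ast
})$. If $\lambda=0$, then $\Phi\equiv0$, and we are done. Otherwise, observe
that
\[
d\Phi_{\alpha_{\ast}}(a)=2m\lambda\{(m-1)-m+1\}\frac{a\cdot\alpha_{\ast}
^{m-1}}{\alpha_{\ast}^{m}}=0.
\]
Hence $\Phi(\alpha)\leq\mu(g_{\ast})+K|b|^{2}$ for $\alpha$ near $\alpha
_{\ast}$.
\end{proof}

Our second inequality holds along any path of almost K\"ahler structures. For
$2$-forms, we use the norm in which $|\omega|^{2}=m$.

\begin{lemma}
\label{speed}Let $h=\partial_{t}g$ and $\beta=\partial_{t}\omega$ be the
velocities of a path of almost K\"ahler structures. Then
\[
\|\beta\|^{2}\leq\|h\|^{2}+\frac{[\beta]^{2}\cdot[\omega]^{m-2}}{(m-2)!}.
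\]
\end{lemma}

\begin{proof}
Let the superscripts $\pm$ denote $J$-invariant and $J$-anti-invariant parts.
Differentiating $g=\omega(\cdot,J\cdot)$ gives $h=\beta(\cdot,J\cdot
)+\omega(\cdot,\dot{J}\cdot)$. The last term is anti-invariant, because
$\dot{J}$ anticommutes with $J$. Hence $h^{+}=\beta^{+}(\cdot,J\cdot)$, and
$2|\beta^{+}|^{2}=|h^{+}|^{2}\leq|h|^{2}$. The pointwise Hodge--Riemann
identity reads
\[
\beta\wedge\beta\wedge\frac{\omega^{m-2}}{(m-2)!}=\left(\langle\beta
,\omega\rangle^{2}-|\beta^{+}|^{2}+|\beta^{-}|^{2}\right)dV.
\]
Since $\beta$ and $\omega$ are closed, integration yields
\[
\|\beta^{-}\|^{2}\leq\|\beta^{+}\|^{2}+\frac{[\beta]^{2}\cdot[\omega]^{m-2}}{(m-2)!}.
\]
Now add $\|\beta^{+}\|^{2}$ to both sides.
\end{proof}

\section{A modified symplectic curvature flow}

By a \emph{background}, we mean a complex structure $\bar{J}$, a real
holomorphic vector field $X$, and K\"ahler metrics $\bar{g}(t)$, $0\leq t\leq
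T$, where $2\leq T<\infty$, such that
\[
\partial_{t}\bar{g}=-2\Rc(\bar{g})+2\lambda\bar{g}-\Lie_{X}\bar{g}.
\]
We will take $X=0$ except in the appendix. In this section and the next, norms
are those of $\bar{g}(t)$, and $\Db$ is its Levi-Civita connection.

Let $A=\Gamma(g)-\Gamma(\bar{g})$, and define vector fields by $Z^{k}
=g^{ij}A_{ij}^{k}$ and $Y=Z-X$. The \emph{DeTurck symplectic curvature flow}
(\textsc{dscf}) is
\begin{subequations}
\label{dscf}
\begin{align}
\partial_{t}g & =-2\Rc+2\lambda g+Q+\Lie_{Y}g,\\
\partial_{t}J & =\Delta J-\sum\nolimits_{i}J(D_{i}J)^{2}+[\Rc,J]+\Lie_{Y}J.
\end{align}
\end{subequations}
It makes sense for any metric $g$ and any endomorphism $J$, and $(\bar{g}
,\bar{J})$ is a solution. This gauge comes from DeTurck \cite{DeT} and was
applied to \textsc{scf} in \cite{ST,ST2}. We need the precise form of the
resulting system.

\begin{lemma}
\label{form}In terms of $u=(g-\bar{g},J-\bar{J})$, with $|u|\leq\frac{1}{2}$,
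the system \eqref{dscf} is
\begin{equation}
\label{system}\partial_{t}u=g^{ij}\Db_{i}\Db_{j}u+P(x,t,u,\Db u),
\end{equation}
where $P$ is smooth, is a polynomial of degree at most two in $\Db u$, and
satisfies $P(x,t,0,0)=0$.
\end{lemma}

\begin{proof}
Write $\equiv$ for equality modulo polynomials of degree at most two in
$\Db u=(\Db g,\Db J)$ whose coefficients are smooth in $(x,t,u)$. Put
$\square=g^{ij}\Db_{i}\Db_{j}$, and lower indices with $g$. Then
$Z_{k}=g^{ij}(\Db_{i}g_{jk}-\frac{1}{2}\Db_{k}g_{ij})$, and the standard
formula for the Ricci tensor is
\[
R_{k\ell}\equiv-\tfrac{1}{2}\square g_{k\ell}+\tfrac{1}{2}(\Db_{k}Z_{\ell
}+\Db_{\ell}Z_{k}).
\]
Thus $\partial_{t}g\equiv\square g$. Next, $D_{j}J=\Db_{j}J+[A_{j},J]$, and so
$\Delta J\equiv\square J+[B,J]$, where $B_{\ell}^{k}=g^{ij}\Db_{i}A_{j\ell
}^{k}$. One computes
\begin{align*}
g_{kp}B_{\ell}^{p} & \equiv\tfrac{1}{2}g^{ij}\Db_{i}(\Db_{j}g_{k\ell}
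+\Db_{\ell}g_{jk}-\Db_{k}g_{j\ell})\\
& \equiv\tfrac{1}{2}\square g_{k\ell}+\tfrac{1}{2}(\Db_{\ell}Z_{k}-\Db
_{k}Z_{\ell}).
\end{align*}
Therefore $B+\Rc\equiv\Db Z$ as endomorphisms. Since $\Lie_{Y}J=\Db_{Y}
J-[\Db Y,J]$, we get
\[
\partial_{t}J\equiv\square J+[B+\Rc-\Db Z,J]\equiv\square J.
\]
Finally, $P(x,t,0,0)=0$ because $u=0$ is a solution.
\end{proof}

In particular, \textsc{dscf} is a strictly parabolic quasilinear system, so it
has a unique maximal smooth solution for given smooth initial data.

\begin{lemma}
\label{gauge}A solution of \textsc{dscf} that is initially almost K\"ahler
remains so. Its pullback by the isotopy generated by $-Y$ is the solution of
\textsc{nscf} with the same initial value.
\end{lemma}

\begin{proof}
Being almost K\"ahler is a closed condition. Suppose it holds at time $t_{0}$.
Let $\sigma^{\prime}(t)$ be the solution of \textsc{nscf} starting from that
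structure at time $t_{0}$. The harmonic map heat flow with drift,
\[
\partial_{t}\varphi=\Delta_{g^{\prime}(t),\bar{g}(t)}\varphi+X\circ
\varphi,\qquad\varphi_{t_{0}}=\operatorname{id},
\]
has a solution by diffeomorphisms for a short time. The almost K\"ahler
structures $(\varphi_{t})_{\ast}\sigma^{\prime}(t)$ solve \textsc{dscf}, so by
uniqueness they agree with the given solution. This proves the first claim.
For the second, note that the pullback removes the Lie derivative terms from
\eqref{dscf}, and apply Theorem~\ref{ste}.
\end{proof}

\section{Local existence and smoothing}

Because \eqref{system} has scalar principal part, one can estimate it by the
maximum principle, as Shi \cite{Shi} and Miles Simon \cite{MSimon} did for
Ricci--DeTurck flow.

\begin{theorem}
\label{smoothing}Given a background, there exist positive constants
$\varepsilon_{0},\Lambda_{0},\Lambda_{1},\dots$ with the following property.
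If an almost K\"ahler structure satisfies $\sup|u(0)|\leq\varepsilon$, where
$0<\varepsilon\leq\varepsilon_{0}$, then its solutions of \textsc{dscf} and
\textsc{nscf} exist on $[0,T]$, and the former satisfies
\[
\|u(t)\|_{C^{k}}\leq\Lambda_{k}\varepsilon\qquad\text{for all }k\geq0\text{
and }1\leq t\leq T.
\]
\end{theorem}

\begin{proof}
Let $H=\partial_{t}-g^{ij}\Db_{i}\Db_{j}$. Constants $C$ depend only on the
background. Suppose that $|u|\leq\eta$, where $\eta$ is small enough that
$\frac{3}{4}\bar{g}^{-1}\leq g^{-1}\leq2\bar{g}^{-1}$. Lemma~\ref{form} gives
\begin{align*}
H|u|^{2} & \leq-\tfrac{3}{2}|\Db u|^{2}+C|u|\left(|\Db u|^{2}+|\Db
u|+|u|\right),\\
H|\Db u|^{2} & \leq-\tfrac{3}{2}|\Db^{2}u|^{2}+C|\Db u|\left((1+|\Db
u|)|\Db^{2}u|+|\Db u|^{3}+|\Db u|+|u|\right).
\end{align*}
After fixing $\eta$ sufficiently small, we obtain
\begin{align}
H|u|^{2} & \leq-|\Db u|^{2}+C|u|^{2},\label{C0}\\
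H|\Db u|^{2} & \leq-|\Db^{2}u|^{2}+C\left(|\Db u|^{4}+|\Db u|^{2}
+|u|^{2}\right).\label{C1}
\end{align}
By \eqref{C0} and the maximum principle, $|u|\leq C^{\prime}\varepsilon$ for
as long as $|u|\leq\eta$. If $C^{\prime}\varepsilon_{0}<\eta$, this bound
therefore holds for as long as the solution exists.

Put $a=16C^{\prime}\varepsilon$ and $F=(a^{2}+|u|^{2})|\Db u|^{2}$. The cross
term in $HF$ satisfies
\[
-2g^{ij}\Db_{i}|u|^{2}\,\Db_{j}|\Db u|^{2}\leq16|u||\Db u|^{2}|\Db^{2}u|\leq
a^{2}|\Db^{2}u|^{2}+\tfrac{1}{4}|\Db u|^{4}.
\]
So if $\varepsilon_{0}$ is small, \eqref{C0} and \eqref{C1} imply that
\[
HF\leq-\tfrac{1}{2}|\Db u|^{4}+Ca^{2}|\Db u|^{2}+Ca^{4}\leq-\frac{F^{2}
}{16a^{4}}+Ca^{4}.
\]
The maximum principle gives $F\leq Ca^{4}(1+t^{-1})$, whence $|\Db u|^{2}\leq
C\varepsilon^{2}(1+t^{-1})$.

Now fix $\tau>0$. For $t\geq\tau/2$, each component of $u$ in a coordinate
chart solves a scalar uniformly parabolic equation whose right-hand side is
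bounded by $C(\tau)\varepsilon$. The Krylov--Safonov estimate bounds a
H\"older norm of $u$, and hence of $g^{ij}$. Interior $L^{p}$ estimates then
bound a H\"older norm of $\Db u$. Since $P(x,t,0,0)=0$, we may regard
\eqref{system} as a homogeneous linear system for $u$ with H\"older
coefficients. Iterating the interior Schauder estimates gives $\|u(t)\|_{C^{k}
}\leq C(k,\tau)\varepsilon$ for $t\geq\tau$. These bounds prevent a
singularity on $[0,T]$, and $\tau=1$ gives the stated estimate.
Lemma~\ref{gauge} provides the solution of \textsc{nscf}.
\end{proof}

\section{Stability}

Let $\sigma_{\ast}$ be K\"ahler--Einstein with $\Rc(g_{\ast})=\lambda g_{\ast
}$. Take $\varepsilon_{0}$ and $\Lambda_{k}$ from Theorem~\ref{smoothing} for
the constant background $\sigma_{\ast}$, with $X=0$ and $T=2$. Unless another
metric is indicated, $C^{k}$ norms are those of $g_{\ast}$.

If $\lambda>0$, call an almost K\"ahler structure \emph{admissible} when
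$[\omega]=[\omega_{\ast}]$ and $c_{1}(J)=c_{1}(J_{\ast})$. (The second
condition is automatic near $\sigma_{\ast}$.) If $\lambda\leq0$, call every
almost K\"ahler structure admissible. By \eqref{class}, \textsc{nscf} preserves
admissibility. Call $\sigma$ \emph{$\varepsilon$-regular} if there is a
diffeomorphism $\psi$ isotopic to the identity such that
\[
\|\psi^{\ast}\sigma-\sigma_{\ast}\|_{C^{k}}\leq\Lambda_{k}\varepsilon
\qquad\text{for all }k\geq0.
\]
Theorem~\ref{smoothing} and Lemma~\ref{gauge} show that a solution of
\textsc{nscf} with $\|\sigma(0)-\sigma_{\ast}\|_{C^{0}}\leq\varepsilon
\leq\varepsilon_{0}$ exists on $[0,2]$ and is $\varepsilon$-regular on $[1,2]$.

For small $\varepsilon$, Theorem~\ref{LS} and Lemma~\ref{deficit} apply to all
$\varepsilon$-regular structures, by diffeomorphism invariance. Along an
$\varepsilon$-regular solution of \textsc{nscf}, we may thus put $f=f_{g(t)}$
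and define
\[
h=\partial_{t}g-\Lie_{\nabla f}g=-2S+Q,\qquad\beta=\partial_{t}\omega
-\Lie_{\nabla f}\omega,\qquad G=\left(\|S\|^{2}+|b|^{2}\right)^{1/2}.
\]
The following lemma is our main estimate. Recall that $E$ was defined in \eqref{E}.

\begin{lemma}
\label{lyapunov}There exist $\varepsilon_{1}\in(0,\varepsilon_{0}]$ and
$c,C_{k}>0$ such that any admissible solution of \textsc{nscf} that is
$\varepsilon_{1}$-regular on $[t_{1},t_{2}]$ satisfies
\begin{equation}
\label{monotone}0\leq E\leq1,\qquad\frac{dE}{dt}\leq-cG^{2},\qquad\frac
{dE}{dt}\leq-cE^{2}
\end{equation}
on that interval, and for all $k\geq0$,
\begin{equation}
\label{length}\int_{t_{1}}^{t_{2}}\left(\|h\|_{C^{k}(g)}+\|\beta\|_{C^{k}
(g)}\right)dt\leq C_{k}E(t_{1})^{\theta^{2}}.
\end{equation}
If $\lambda\leq0$, or if $J_{\ast}$ admits no nonzero holomorphic vector
field, then \eqref{length} also holds with $\partial_{t}g$ and $\partial
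_{t}\omega$ in place of $h$ and $\beta$.
\end{lemma}

\begin{proof}
All the norms involved are invariant under diffeomorphisms isotopic to the
identity. So at any one time, we may assume that $\|\sigma-\sigma_{\ast
}\|_{C^{k}}\leq\Lambda_{k}\varepsilon_{1}$ for all $k$. As $\varepsilon
_{1}\rightarrow0$, the quantities $E$, $|b|$, and $\|f-f_{\ast}\|_{C^{2}}$
tend to zero uniformly. Moreover, $E\geq0$ by Lemma~\ref{deficit}. Elliptic
regularity for \eqref{EL} bounds $f$ in every $C^{k}$. Hence each of the
tensors $\Theta=DJ,h,\beta,\nabla f$ is uniformly bounded in every $C^{k}$.
Sobolev embedding and interpolation against a sufficiently high norm give
\begin{equation}
\label{interp}\|\Theta\|_{C^{k}(g)}\leq C_{k}\|\Theta\|^{1-\theta}.
\end{equation}
These constants, and those below, remain valid when $\varepsilon_{1}$ is decreased.

Since $2(1-\theta)\geq1$, Theorem~\ref{LS} implies that
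\begin{equation}
\label{EG}E^{1-\theta}\leq|\mu(g)-\mu(g_{\ast})|^{1-\theta}+(K|b|^{2}
)^{1-\theta}\leq CG.
\end{equation}
Now we use the fact that $Q$ is quadratic in $DJ$. By \eqref{interp},
\eqref{E}, and \eqref{EG}, in that order,
\begin{equation}
\label{Qsmall}\|Q\|\leq C\|DJ\|_{C^{0}(g)}\|DJ\|\leq C\|DJ\|^{2-\theta}\leq
CE^{1-\theta/2}\leq CE^{\theta/2}G.
\end{equation}
Diffeomorphism invariance gives $d\mu_{g}(\partial_{t}g)=d\mu_{g}(h)$. So by
Theorem~\ref{LS} and \eqref{class},
\[
\frac{dE}{dt}=\int_{\mathcal{M}}\langle S,-2S+Q\rangle e^{-f}\,dV+4\lambda
K|b|^{2}.
\]
For an admissible structure, either $b=0$ or $\lambda<0$. Therefore
\[
\frac{dE}{dt}\leq-\left(c-CE^{\theta/2}\right)G^{2}.
\]
For small $\varepsilon_{1}$, this is the second claim in \eqref{monotone}. The
third follows from \eqref{EG}, because $E\leq E^{1-\theta}$.

Next, \eqref{Qsmall} gives $\|h\|\leq CG$. The pair $(h,\beta)$ is the
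velocity of a path of almost K\"ahler structures, namely the pullback of the
solution by the isotopy generated by $-\nabla f$ from the time in question.
Since $[\beta]=2b$, Lemma~\ref{speed} gives $\|\beta\|\leq CG$. By
\eqref{interp}, the integrand in \eqref{length} is thus at most $C_{k}
G^{1-\theta}$. Wherever $E>0$, inequality \eqref{EG} shows that $E^{1-\theta
^{2}}\leq CG^{1+\theta}$, so that
\[
-\frac{d}{dt}E^{\theta^{2}}\geq c\,E^{\theta^{2}-1}G^{2}\geq c\,G^{1-\theta}.
\]
If $E$ vanishes at some time, then $E$ and $G$ vanish at all later times, by
\eqref{monotone}. In either case $\int_{t_{1}}^{t_{2}}G^{1-\theta}dt\leq
CE(t_{1})^{\theta^{2}}$, which proves \eqref{length}.

Under the last hypothesis, $2\lambda$ is not a nonzero eigenvalue of
$-\Delta_{g_{\ast}}$. (For $\lambda>0$, the gradient of an eigenfunction would
be holomorphic \cite{Mat}.) So for small $\varepsilon_{1}$, the operator
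$\Delta+2\lambda$ of $g$ is uniformly invertible on functions of mean zero.
Since $\tr S=R+\Delta f-2m\lambda$, equation \eqref{EL} may be written as
\[
(\Delta+2\lambda)f=|\nabla f|^{2}-\tr S+\mu(g)-2m\lambda.
\]
Subtracting means, we find that $\|\nabla f\|\leq C\|\nabla f\|_{C^{0}
(g)}\|\nabla f\|+C\|S\|$. Because $f_{\ast}$ is constant, the first term can
be absorbed when $\varepsilon_{1}$ is small. So $\|\nabla f\|\leq CG$, and by
\eqref{interp} the $C^{k}(g)$ norms of $\Lie_{\nabla f}g$ and $\Lie_{\nabla
f}\omega$ are at most $C_{k}G^{1-\theta}$. The last claim follows.
\end{proof}

To pass from evolving norms to fixed ones, we use a standard observation.
(Compare \cite[Lemma~14.2]{Ham}.)

\begin{lemma}
\label{norms}Let $\sigma(t)$, $1\leq t\leq N$, be a path of almost K\"ahler
structures, and put $v_{k}=\|\partial_{t}g\|_{C^{k}(g)}+\|\partial_{t}
\omega\|_{C^{k}(g)}$. Then for $1\leq t_{1}\leq t_{2}\leq N$,
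\[
\|\sigma(t_{2})-\sigma(t_{1})\|_{C^{k}}\leq C\int_{t_{1}}^{t_{2}}v_{k}\,dt,
\]
where $C$ depends only on $g_{\ast}$, $k$, and upper bounds for $\|\sigma
(1)\|_{C^{k}}$, $\|g(1)^{-1}\|_{C^{0}}$, and $\int_{1}^{N}v_{k}\,dt$.
\end{lemma}

\begin{proof}
The bound on $\int v_{0}\,dt$ makes the metrics $g(t)$ uniformly equivalent to
$g_{\ast}$. Suppose that they are bounded in $C^{j-1}$, where $1\leq j\leq k$.
Expressing one connection in terms of the other gives $\|\Theta\|_{C^{j}}\leq
C(1+\|g\|_{C^{j}})\|\Theta\|_{C^{j}(g)}$ for any $2$-tensor $\Theta$. Taking
$\Theta=\partial_{t}g$ and applying Gronwall's inequality bounds $g$ in
$C^{j}$. By induction, $\|\partial_{t}g\|_{C^{k}}+\|\partial_{t}\omega
\|_{C^{k}}\leq Cv_{k}$. The result follows, since $J$ is a contraction of
$g^{-1}$ with $\omega$.
\end{proof}

We can now prove our main result.

\begin{theorem}
\label{main}Let $\sigma_{\ast}$ be a K\"ahler--Einstein structure on a closed
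manifold, with $\Rc(g_{\ast})=\lambda g_{\ast}$. There exist $\varepsilon
,\gamma>0$ with the following property. Let $\sigma_{0}$ be an almost K\"ahler
structure with $\|\sigma_{0}-\sigma_{\ast}\|_{C^{0}}\leq\varepsilon$, and
assume that $[\omega_{0}]=[\omega_{\ast}]$ if $\lambda>0$. Then:
\begin{enumerate}
\item The solution $\sigma(t)$ of \textsc{nscf} starting at $\sigma_{0}$
exists for all $t\geq0$.
\item There are diffeomorphisms $\psi_{t}$ isotopic to the identity and a
K\"ahler--Einstein structure $\sigma_{\infty}$ with Einstein constant
$\lambda$ such that
\[
\|\psi_{t}^{\ast}\sigma(t)-\sigma_{\infty}\|_{C^{k}}\leq C_{k}t^{-\gamma
}\qquad\text{for all }k\geq0\text{ and }t\geq1.
\]
\item For each $k$, one has $\sup_{t\geq1}\|\psi_{t}^{\ast}\sigma
(t)-\sigma_{\ast}\|_{C^{k}}\rightarrow0$ as $\sigma_{0}\rightarrow\sigma
_{\ast}$ in $C^{0}$.
\item If $\lambda\leq0$, or if $J_{\ast}$ admits no nonzero holomorphic vector
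field, then $\psi_{t}$ can be chosen independent of $t$. In that case,
$\sigma(t)$ itself converges smoothly to a K\"ahler--Einstein structure.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\varepsilon\leq\varepsilon_{1}$. The solution exists on $[0,2]$ and is
$\varepsilon$-regular on $[1,2]$. Choose $\psi_{1}$ as in the definition of
$\varepsilon$-regularity at time $1$. Note that $E(1)\leq\delta(\varepsilon)$,
where $\delta(\varepsilon)\rightarrow0$ as $\varepsilon\rightarrow0$.

Suppose that for some integer $N\geq2$, the solution exists on $[0,N]$ and is
$\varepsilon_{1}$-regular on $[1,N]$. Extend $\psi_{1}$ by solving
$\partial_{t}\psi_{t}=-(\nabla f)\circ\psi_{t}$, and put $\tilde{\sigma
}(t)=\psi_{t}^{\ast}\sigma(t)$. Then $\partial_{t}\tilde{g}=\psi_{t}^{\ast}h$
and $\partial_{t}\tilde{\omega}=\psi_{t}^{\ast}\beta$. By
Lemmas~\ref{lyapunov} and~\ref{norms},
\begin{equation}
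\label{cauchy}\|\tilde{\sigma}(t_{2})-\tilde{\sigma}(t_{1})\|_{C^{k}}\leq
C_{k}E(t_{1})^{\theta^{2}}\qquad\text{for }1\leq t_{1}\leq t_{2}\leq N,
\end{equation}
with constants independent of $N$ and $\varepsilon$. In particular,
\begin{equation}
\label{close}\|\tilde{\sigma}(t)-\sigma_{\ast}\|_{C^{k}}\leq\Lambda
_{k}\varepsilon+C_{k}\delta(\varepsilon)^{\theta^{2}}\qquad\text{for }1\leq
t\leq N.
\end{equation}
Choose $\varepsilon$ so small that the right-hand side is at most
$\varepsilon_{1}$ for $k=0$. We may then apply Theorem~\ref{smoothing} with
initial value $\tilde{\sigma}(N-1)$. By uniqueness and diffeomorphism
invariance, $\sigma(t)$ extends to $[0,N+1]$ and is $\varepsilon_{1}$-regular
on $[N,N+1]$. By induction, the solution exists for all time, and
\eqref{cauchy} and \eqref{close} hold on $[1,\infty)$. This proves (1) and (3).

By \eqref{monotone}, we have $E(t)\leq C/t$. So \eqref{cauchy} shows that
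$\tilde{\sigma}(t)$ converges to an almost K\"ahler structure $\sigma_{\infty
}$ at the rate claimed in (2), with $\gamma=\theta^{2}$. It remains to
identify the limit. By \eqref{close}, we may assume that $g_{\infty}
\in\mathcal{U}$. Since $E\rightarrow0$ and $b\rightarrow0$, we have
$\mu(g_{\infty})=\mu(g_{\ast})$, and \eqref{E} shows that $\sigma_{\infty}$ is
K\"ahler. Since $\int_{1}^{\infty}G^{2}\,dt<\infty$, the tensor $S$ of
$g_{\infty}$ vanishes. Finally, either $\lambda=0$ or $[\omega_{\infty
}]=[\omega_{\ast}]$, and in both cases \eqref{test} gives $\W(g_{\infty},\log
V)=\mu(g_{\ast})=\mu(g_{\infty})$. The unique minimizer for $g_{\infty}$ is
therefore constant, and $S=0$ says that $\Rc(g_{\infty})=\lambda g_{\infty}$.

To prove (4), repeat the argument with $\psi_{t}\equiv\psi_{1}$, using the
last claim of Lemma~\ref{lyapunov}.
\end{proof}

\begin{remark}
When $\lambda>0$, the hypothesis on $[\omega_{0}]$ is necessary, by
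\eqref{class}. In that case one also cannot expect to remove the
diffeomorphisms or to obtain exponential convergence in general. Both already
fail for K\"ahler initial data whose complex structure is close to $J_{\ast}$
but carries no K\"ahler--Einstein metric. See \cite[\S1]{SW}.
\end{remark}

Combining Theorem~\ref{main} with the known convergence of K\"ahler--Ricci
flow, we can treat initial data that are far from Einstein.

\begin{theorem}
\label{basin}Let $(\mathcal{M},J_{1})$ be a closed complex manifold that
admits a K\"ahler--Einstein metric with Einstein constant $\lambda$. Let
$\sigma_{1}=(g_{1},J_{1})$ be any K\"ahler structure, with $\lambda[\omega
_{1}]=2\pi c_{1}(J_{1})$ if $\lambda>0$. Then for every almost K\"ahler
structure $\sigma_{0}$ sufficiently $C^{0}$-close to $\sigma_{1}$, with
$[\omega_{0}]=[\omega_{1}]$ if $\lambda>0$, the solution of \textsc{nscf}
exists for all time and converges smoothly, modulo diffeomorphisms, to a
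K\"ahler--Einstein structure.
\end{theorem}

\begin{proof}
The normalized K\"ahler--Ricci flow $\bar{\sigma}(t)$ starting at $\sigma_{1}$
exists for all time and converges smoothly to a K\"ahler--Einstein structure
$\sigma_{\ast}$. (See \cite{Cao,SoW} for $\lambda\leq0$ and \cite{TZ,CS} for
$\lambda>0$.) Take $\varepsilon$ from Theorem~\ref{main}, and choose $T\geq2$
with $\|\bar{\sigma}(T)-\sigma_{\ast}\|_{C^{0}}\leq\varepsilon/2$. Apply
Theorem~\ref{smoothing} with background $\bar{\sigma}(t)$. If $\sigma_{0}$ is
close enough to $\sigma_{1}$, its solution exists on $[0,T]$, and $\sigma(T)$
is isotopic to an admissible structure within distance $\varepsilon$ of
$\sigma_{\ast}$. Theorem~\ref{main} completes the proof.
\end{proof}

\appendix
\section{Asymptotic stability at a K\"ahler--Ricci soliton}

Let $\lambda>0$, and let $\sigma_{\ast}$ be a K\"ahler structure such that
\[
\Rc(g_{\ast})+D^{2}f_{\ast}=\lambda g_{\ast},\qquad\int_{\mathcal{M}
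}e^{-f_{\ast}}\,dV=1.
\]
Then $X=\nabla f_{\ast}$ is real holomorphic, and $\xi=J_{\ast}X$ is a
holomorphic Killing field that commutes with $X$ and satisfies $\iota_{\xi
}\omega_{\ast}=-df_{\ast}$. We now require admissible structures to be
$\xi$-invariant as well. The only new ingredient we need is a substitute for
Lemma~\ref{deficit}, in which the constant test function is replaced by a
Hamiltonian for $\xi$. For related weighted invariants, see \cite{Inoue} in the
K\"ahler case and \cite{ABL} in the almost K\"ahler case.

\begin{lemma}
\label{weighted}For every admissible structure sufficiently $C^{0}$-close to
$\sigma_{\ast}$, there is a uniformly bounded function $\phi$ such that
$J\nabla\phi=\xi$, $\int e^{-\phi}\,dV=1$, and
\[
\W(g,\phi)=\mu(g_{\ast})-\frac{1}{4}\int_{\mathcal{M}}|DJ|^{2}e^{-\phi}\,dV.
\]
\end{lemma}

\begin{proof}
The closure of the flow of $\xi$ is a torus. By averaging over it, we may
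write $\omega=\omega_{\ast}+d\eta$ and $\rho=\lambda\omega+d\zeta$, with
$\eta$ and $\zeta$ invariant. Put $\phi=f_{\ast}+\eta(\xi)$. Then $\iota_{\xi
}\omega=-d\phi$, which means that $J\nabla\phi=\xi$. Fix a critical point $p$
of $f_{\ast}$, so that $\xi(p)=0$. Since $\phi(p)=f_{\ast}(p)$ and
$|\nabla\phi|=|\xi|$, the function $\phi$ is uniformly bounded.

For any $1$-form $\nu$, contracting $\nu\wedge\omega^{m}=0$ with $\xi$ gives
$\nu(\xi)\,\omega^{m}=m\,d\phi\wedge\nu\wedge\omega^{m-1}$. So by Stokes's
theorem,
\begin{equation}
\label{stokes}m\int_{\mathcal{M}}e^{-\phi}\,d\nu\wedge\omega^{m-1}
=\int_{\mathcal{M}}\nu(\xi)\,e^{-\phi}\omega^{m}.
\end{equation}
The same identity holds for $\omega_{r}=\omega_{\ast}+r\,d\eta$ and $\phi
_{r}=f_{\ast}+r\,\eta(\xi)$. Taking $\nu=\eta$, it says that $\int e^{-\phi_{r}
}\omega_{r}^{m}$ is independent of $r$. Hence $\int e^{-\phi}\,dV=1$.

We next recall why $\iota_{\xi}\rho=\frac{1}{2}d\Delta\phi$, a formula found in
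\cite{Lejmi}. On $T\mathcal{M}$, the Lie derivative along $\xi$ minus the
Hermitian covariant derivative along $\xi$ is the complex linear endomorphism
$-D\xi+\frac{1}{2}JD_{\xi}J$. Its complex trace is $\sqrt{-1}\chi$, where
\[
\chi=\tfrac{1}{2}\tr(J\,D\xi)=\tfrac{1}{2}\operatorname{div}(J\xi)=-\tfrac
{1}{2}\Delta\phi.
\]
Here we used the fact that $\omega$ is coclosed. Invariance of the connection
on $\Lambda_{\mathbb{C}}^{m}T\mathcal{M}$ gives $\iota_{\xi}\rho=-d\chi$, as claimed.

Contracting $\rho=\lambda\omega+d\zeta$ with $\xi$ now shows that
\[
\kappa=2\zeta(\xi)+\Delta\phi+2\lambda\phi
\]
is constant. By \eqref{stokes}, one has $\int se^{-\phi}dV=2m\lambda
+2\int\zeta(\xi)e^{-\phi}dV$. Also, $\int|\nabla\phi|^{2}e^{-\phi}
dV=\int(\Delta\phi)e^{-\phi}dV$. So \eqref{blair} yields
\[
\W(g,\phi)=2m\lambda+\kappa-\frac{1}{4}\int_{\mathcal{M}}|DJ|^{2}e^{-\phi}\,dV.
\]
It remains to show that $\kappa$ has the same value as for $\sigma_{\ast}$,
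where $\W(g_{\ast},f_{\ast})=\mu(g_{\ast})$. Evaluating at $p$ gives
$\kappa=-\tr(J_{p}L)+2\lambda f_{\ast}(p)$. Here $L=(D\xi)_{p}$ is the
linearization of $\xi$ at its zero, which does not depend on the metric. Since
$\Lie_{\xi}J=0$, the endomorphisms $J_{p}$ and $L$ commute, and so $(J_{p}
L)^{2}=-L^{2}$. Thus $\tr(J_{p}L)$ lies in a finite set determined by $L$. It
must equal $\tr((J_{\ast})_{p}L)$ when $J$ is close enough to $J_{\ast}$.
\end{proof}

\begin{theorem}
Let $\sigma_{\ast}$ be a closed shrinking K\"ahler--Ricci soliton, with
$\lambda$ and $\xi$ as above. Let $\sigma_{0}$ be a $\xi$-invariant almost
K\"ahler structure with $[\omega_{0}]=[\omega_{\ast}]$ that is sufficiently
$C^{0}$-close to $\sigma_{\ast}$. Then conclusions (1)--(3) of
Theorem~\ref{main} hold, except that $\sigma_{\infty}$ is now a
K\"ahler--Ricci soliton with the same $\lambda$ and $\xi$.
\end{theorem}

\begin{proof}
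The constant family $\sigma_{\ast}$, with $X=\nabla f_{\ast}$, is a background
in the sense of \S3. By uniqueness, \textsc{dscf} preserves $\xi$-invariance,
and the minimizers $f_{g}$ of invariant metrics are invariant. So the
isotopies generated by $-Y$ and $-\nabla f$ preserve $\xi$, and we add this
requirement on $\psi$ to the definition of $\varepsilon$-regularity.
Admissible structures have $b=0$, and Lemma~\ref{weighted} gives \eqref{E}.
The proofs of \eqref{monotone} and \eqref{length} used the Einstein condition
only through \eqref{E}, so they remain valid. The proof of Theorem~\ref{main}
then gives long-time existence and convergence to an admissible K\"ahler
structure $\sigma_{\infty}$ near $\sigma_{\ast}$, with $S=0$ and
$\mu(g_{\infty})=\mu(g_{\ast})$. By Lemma~\ref{weighted}, the minimizer for
$g_{\infty}$ is the function $\phi$. Hence $\Rc(g_{\infty})+D^{2}\phi=\lambda
g_{\infty}$ and $J_{\infty}\nabla\phi=\xi$.
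\end{proof}

\end{document}
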